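\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notn*}{Notation}
\newtheorem{pr}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tx}{\bar{\mathbf{x}}}
\newcommand{\ty}{\bar{\mathbf{y}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\mn}[1]{\|#1\|_{\mathrm{m}}}
\DeclareMathOperator{\ua}{uals}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform approximation without uniqueness]{Uniform approximation of bounded operators without uniqueness of joint spreading models}
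\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Georgiou, Lagos and Motakis proved that a Banach space with a $K$-uniformly unique joint spreading model has the property of Uniform Approximation on Large Subspaces (UALS). We show that it is enough to compare the norms of sums of $n$ normalized weakly null nets, with all coefficients equal to one, for infinitely many $n$. In the setting of their theorem we lower the constant from $14K^2$ to $2K$, which is optimal. We also give a still weaker condition on joint spreading models. It is necessary and sufficient in every class of spaces closed under passing to models, and it characterizes the separable Orlicz sequence spaces all of whose subspaces satisfy the UALS. Finally, we prove that no subspace of Schlumprecht's space satisfies the UALS, which answers a question of the same authors.
\end{abstract}

\maketitle

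\section*{introduction}

This paper concerns the passage from pointwise to uniform approximation of a bounded operator. Following S. A. Argyros, A. Georgiou, A.-R. Lagos and P. Motakis \cite{AGLM}, a Banach space $X$ satisfies the \emph{UALS} if, for some $C>0$, the following holds. Whenever a compact convex set $W\subset\LL(X)$ approximates an operator $A$ within $\varepsilon$ at each point of the unit ball, a single member of $W$ approximates $A$ within $C\varepsilon$ on the unit ball of a finite codimensional subspace. We want to keep track of the constant and to allow two spaces. For $T\in\LL(X,Y)$, let $\mn{T}$ be the infimum of $\|T|_Z\|$ over the finite codimensional subspaces $Z$ of $X$, a seminorm studied in \cite{LS}. Let $\ua(X,Y)\in[0,\infty]$ be the infimum of all $C$ such that
\[
\min_{T\in W}\mn{T}\le C\sup_{x\in B_X}\min_{T\in W}\|Tx\|
\]
for every nonempty compact convex $W\subset\LL(X,Y)$, and put $\ua(X)=\ua(X,X)$. Replacing $W$ by $A-W$, we see that $X$ satisfies the UALS exactly when $\ua(X)<\infty$, and that $\ua(X)$ is the infimum of the admissible constants.

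The main result of \cite{AGLM}, Theorem 5.11 there, gives the UALS for spaces whose separable subspaces admit a $K$-uniformly unique joint spreading model with respect to a difference-including family. Its proof yields $\ua(X)\le 14K^2$. The hypothesis is rigid: for the usual families it forces all joint spreading models to be equivalent to the basis of one $\ell_p$ or of $c_0$. Later work, such as \cite{AM} and \cite{AGM}, located this hypothesis among the other asymptotic properties, but we know of no strengthening of the theorem itself. We show that much less than uniqueness is needed.

The paper has four sections. The first one describes joint spreading models by means of weakly null nets. We denote by $U_X(n)$ and $L_X(n)$ the supremum and the infimum of
\[
\lim_{\alpha_1}\cdots\lim_{\alpha_n}\|x_{1,\alpha_1}+\cdots+x_{n,\alpha_n}\|
\]
over all choices of $n$ normalized weakly null nets in $X$, the limits being taken along ultrafilters. If $X$ has a basis, these numbers lie between the infimum and the supremum of the norms of sums of $n$ successive normalized blocks. The second section contains the basic result.

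\begin{thmA}\label{A}
Let $X,Y$ be Banach spaces and let $X'\subset X$, $Y'\subset Y$ be subspaces. Then
\[
\ua(X',Y')\le\liminf_{n\to\infty}\frac{U_X(n)}{L_Y(n)}.
\]
In particular, if $U_X(n)\le KL_X(n)$ for infinitely many $n$, then every subspace of $X$ satisfies the UALS with any constant greater than $K$.
\end{thmA}

Thus only constant coefficients matter, and only for a set of lengths which may be arbitrarily sparse. The theorem applies to the Tirilman spaces and to some Orlicz spaces with inequivalent spreading models. Conditions on constant coefficient sums were studied, for other purposes, by B. Sar\i\ \cite{Sa}. Our proof uses Kakutani's fixed point theorem, as does that of \cite{AGLM}, where the idea is credited to W. T. Gowers and B. Maurey \cite{GM}. The difference is that we encode a point of a simplex in the numbers of terms taken from several nets, and not in their coefficients. The same argument determines the best constant in the original theorem.

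\begin{thmA}\label{B}
Under the hypothesis of \cite[Theorem 5.11]{AGLM} with constant $K$, every subspace $X'$ of $X$ has $\ua(X')\le 2K$. If uniqueness holds with respect to all normalized basic sequences, or all normalized block sequences of a basis, then $\ua(X')\le K$. Neither bound can be lowered, for any $K\ge1$.
\end{thmA}

Both results are obtained through an invariant $\kappa(X)$ which depends only on the joint spreading models of $X$ (Definition \ref{def kappa}). In the third section we show that it is the exact one. A \emph{model} of $X$ is an asymptotic model in the sense of \cite{HO}, with finite dimensional spaces allowed in place of vectors (Definition \ref{def model}).

\begin{thmA}\label{C}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] Every subspace $X'$ of $X$ has $\ua(X')\le\kappa(X)$.
\item[(ii)] There is a model $E$ of $X$ with $\kappa(X)\le 2\ua(E)$.
\item[(iii)] If $X$ is an Orlicz or modular sequence space satisfying the $\Delta_2$-condition, then all subspaces of $X$ satisfy the UALS if and only if $\kappa(X)<\infty$.
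\end{enumerate}
\end{thmA}

The ratio $U_X/L_X$ cannot replace $\kappa$ in (iii): we give a modular space with $\kappa(X)=1$ and $U_X(n)/L_X(n)\to\infty$. The same section shows that the UALS itself is equivalent to a Banach space form of Glimm's lemma \cite{Gl}, and removes the finite dimensional decomposition (FDD) from the duality theorems of \cite{AGLM}. We write $x\otimes f$ for the functional $T\mapsto f(Tx)$.

\begin{thmA}\label{D}
Let $X,Y$ be Banach spaces and $0<C<\infty$. Then $\ua(X,Y)\le C$ if and only if every $\phi\in\LL(X,Y)^*$ with $|\phi|\le\mn{\cdot}$ is in the $w^*$-closure of $\{x\otimes f:\|x\|\le C,\ \|f\|\le1\}$. Moreover, $\ua(X,Y)\le 2\ua(Y^*,X^*)$.
\end{thmA}

A related convexity result, for the essential numerical range on $\ell_p$, was recently obtained by V. M\"uller and Y. Tomilov \cite{MT}. The fourth section contains the examples needed for Theorem \ref{B} and the following result. Its first part shows that no unbounded rate of growth can be allowed in Theorem \ref{A}. Its second part answers Problem 2 of \cite{AGLM}, and relies on two theorems of G. Androulakis and Th. Schlumprecht \cite{AS1}, \cite{AS2}.

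\begin{thmA}\label{E}
\begin{enumerate}
\item[(i)] If $h(n)\to\infty$, there is a reflexive space $X$ which fails the UALS and has $U_X(n)\le h(n)L_X(n)$ for all large $n$.
\item[(ii)] No infinite dimensional subspace of Schlumprecht's space satisfies the UALS.
\end{enumerate}
\end{thmA}

\section{Null Nets and Joint Spreading Models}

We generate joint spreading models by nets, because every infinite dimensional space contains normalized weakly null nets. Iterated limits along ultrafilters are a standard tool (see \cite{KM}), and this section only adapts them to our needs.

\begin{notn*}
Banach spaces are real. They and their subspaces are closed and infinite dimensional unless otherwise stated. Given an unconditional basis, $P_N$ denotes the projection onto a set $N$ of coordinates. Other terminology is as in \cite{LT}.
\end{notn*}

\begin{dfn}
A \emph{null net} in $X$ is a bounded family $\bx=(x_\alpha)_{\alpha\in I}$, together with an ultrafilter on $I$ along which it converges weakly to zero. We put $\|\bx\|=\lim_\alpha\|x_\alpha\|$ and $T\bx=(Tx_\alpha)_\alpha$. The \emph{sum} $\bx_1\oplus\cdots\oplus\bx_n$ of null nets is the null net $(x_{1,\alpha_1}+\cdots+x_{n,\alpha_n})$ on the product ultrafilter, so that
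\[
\|\bx_1\oplus\cdots\oplus\bx_n\|=\lim_{\alpha_1}\cdots\lim_{\alpha_n}\|x_{1,\alpha_1}+\cdots+x_{n,\alpha_n}\|.
\]
For an $l$-tuple $\tx=(\bx^1,\ldots,\bx^l)$ of null nets and a real $l\times k$ matrix $a$, we set
\[
a\tx=\bigoplus_{j=1}^k\bigoplus_{i=1}^l a_{ij}\bx^i .
\]
The seminorm $a\mapsto\|a\tx\|$, with $k$ arbitrary, is the \emph{joint spreading model} of $\tx$.
\end{dfn}

The operation $\oplus$ is associative and commutes with operators. Terms of norm zero may be inserted or deleted without affecting norms. Any finitely many null nets may be placed on a single ultrafilter, the product of the given ones, and this does not change the norms of their sums either. The null nets on a fixed ultrafilter form a vector space, and $\|a\tx\|$ is a seminorm in $\tx$ as well as in $a$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If $0\le c_j\le1$, then $\|\bigoplus_{j=1}^nc_j\bx_j\|\le\|\bigoplus_{j=1}^n\bx_j\|$.
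\item[(ii)] For $T\in\LL(X,Y)$ and every null net $\bx$ in $X$, we have $\|T\bx\|\le\mn{T}\|\bx\|$. Equality holds for some normalized $\bx$.
\end{enumerate}
\end{lem}
\begin{proof}
By convexity, (i) reduces to the deletion of one term, say $\bx_k$. The function $\psi(w)=\lim_{\alpha_{k+1}}\cdots\lim_{\alpha_n}\|w+\sum_{j>k}x_{j,\alpha_j}\|$ is convex and continuous, hence weakly lower semicontinuous. So $\lim_{\alpha_k}\psi(w+x_{k,\alpha_k})\ge\psi(w)$ for every $w$, and (i) follows.

If $Z$ has finite codimension, then $\dist(x_\alpha,Z)\to0$, which gives the inequality in (ii). For equality, choose for each such $Z$ and each $n$ a unit vector $x_{Z,n}\in Z$ with $\|Tx_{Z,n}\|>\mn{T}-1/n$. Then take an ultrafilter refining the order filter of the directed set of pairs $(Z,n)$.
\end{proof}

The next lemma shows that our joint spreading models are also generated by sequences, in the sense of \cite{AGLM}.

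\begin{lem}\label{extract}
Let $\bx^1,\ldots,\bx^l$ be normalized null nets in $X$, let $\mathscr{A}\subset X^*$ be countable and let $\varepsilon>0$. There are normalized $(1+\varepsilon)$-basic sequences $(x^i_k)_k$, $1\le i\le l$, on which every member of $\mathscr{A}$ tends to zero, such that for all $i_1,\ldots,i_m\le l$ and all scalars $b_1,\ldots,b_m$,
\begin{equation}\label{limit}
\Big\|\sum_{r=1}^mb_rx^{i_r}_{k_r}\Big\|\longrightarrow\Big\|\bigoplus_{r=1}^mb_r\bx^{i_r}\Big\|
\quad\text{as } k_1\to\infty,\ k_1<\cdots<k_m.
\end{equation}
\end{lem}
\begin{proof}
We may assume that the nets consist of unit vectors and share an ultrafilter. For $w\in X$, write $\|w\oplus\by\|=\lim_\alpha\|w+y_\alpha\|$. We choose indices $\alpha_k$ inductively and put $x^i_k=x^i_{\alpha_k}$. At step $k$ we require that
\[
\Big|\,\|(w+bx^i_k)\oplus\by\|-\|w\oplus(b\bx^i\oplus\by)\|\,\Big|<2^{-k}
\]
whenever $i\le l$, $|b|\le1$, $w$ is a combination of earlier vectors with coefficients in $[-1,1]$, and $\by$ is a sum of at most $k$ terms $b'\bx^{i'}$ with $|b'|\le1$. For fixed data, the indices which satisfy this with error $2^{-k-1}$ form a member of the ultrafilter. Both expressions are Lipschitz in the coefficients, so finitely many such requirements suffice. If $|b_r|\le1$ and $k_1\ge m$, telescoping bounds the error in \eqref{limit} by $\sum_r2^{-k_r}$. At each step we may also make finitely many given functionals arbitrarily small on the new vectors. This takes care of $\mathscr{A}$ and, by Mazur's method \cite[Theorem 1.a.5]{LT}, of the basis constant.
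\end{proof}

If $X$ has an FDD, a gliding hump argument shows in the same way that the norm of a sum of $n$ normalized null nets is a limit of norms of sums of $n$ successive normalized blocks.

\begin{dfn}
Let $\fX$ be a class of null nets in $X$ which is closed under scalar multiples and contains a normalized net. We denote by $U_\fX(n)$ and $L_\fX(n)$ the supremum and the infimum of $\|\bx_1\oplus\cdots\oplus\bx_n\|$ over normalized $\bx_1,\ldots,\bx_n\in\fX$. The class of all null nets gives $U_X$ and $L_X$.
\end{dfn}

By Lemma \ref{basic}(i), both functions are nondecreasing and at least $1$. A sum of at most $n$ members of $\fX$ of norm at most $1$ has norm at most $U_\fX(n)$. A sum of $n$ members of norm at least $c$ has norm at least $cL_\fX(n)$. Finally,
\begin{equation}\label{slow}
\lim_{n\to\infty}U_\fX(n+k)/U_\fX(n)=1\quad\text{for every }k.
\end{equation}
Indeed, if $U_\fX$ is bounded it converges, and otherwise we use $U_\fX(n+k)\le U_\fX(n)+k$.

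\section{Sufficient Conditions for the UALS Property}

We first reduce the UALS to a statement about joint spreading models in which no operators appear. We then verify that statement by a fixed point argument, apply it to the spaces considered in \cite{AGLM}, and give new examples.

\subsection{A Condition on Joint Spreading Models}
By a polytope we mean the convex hull of a nonempty finite set.

\begin{dfn}\label{def kappa}
A \emph{test} for $(X,Y)$ consists of an $l$-tuple $\tx$ of null nets in $X$ of norm at most $1$, and a polytope $\Gamma$ of $l$-tuples of null nets in $Y$ on one ultrafilter, such that every $\ty\in\Gamma$ satisfies the following.
\begin{enumerate}
\item[(a)] $\max_i\|\by^i\|>1$.
\item[(b)] There is a constant $M$ with $\|a\ty\|\le M\|a\tx\|$ for all matrices $a$.
\end{enumerate}
The test is \emph{$K$-solvable} if there is one matrix $a$ such that
\[
\|a\tx\|\le K\qquad\text{and}\qquad\|a\ty\|>1\ \text{ for all }\ty\in\Gamma.
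\]
We let $\kappa(X,Y)$ be the infimum of the $K>0$ for which all tests are $K$-solvable, and $\kappa(X)=\kappa(X,X)$.
\end{dfn}

A test for a pair of subspaces is a test for $(X,Y)$, so $\kappa$ does not increase when we pass to subspaces. Hence the next proposition contains Theorem \ref{C}(i).

\begin{prop}\label{reduce}
For all Banach spaces $X,Y$ we have $\ua(X,Y)\le\kappa(X,Y)$.
\end{prop}
\begin{proof}
Let $K>\kappa(X,Y)$ and let $W$ be compact and convex, with $\mn{T}>1$ for all $T\in W$. By homogeneity, it suffices to show that $\sup_{x\in B_X}\min_{T\in W}\|Tx\|\ge1/K$.

By Lemma \ref{basic}(ii), the open sets $\{T:\|T\bx\|>1\}$, with $\bx$ a normalized null net, cover $W$. So there is a tuple $\tx=(\bx^1,\ldots,\bx^l)$ of normalized null nets, on one ultrafilter, such that $\max_i\|T\bx^i\|>1$ for every $T\in W$. Let $\eta>0$, let $T_1,\ldots,T_d\in W$ be $\eta$-dense in $W$, and let $\Gamma$ be the convex hull of the tuples $T_r\tx$. Each member of $\Gamma$ has the form $T\tx$ with $T\in W$, and $a(T\tx)=T(a\tx)$. Thus $(\tx,\Gamma)$ is a test.

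Choose $a$ with $\|a\tx\|\le K$ and $\|T_r(a\tx)\|>1$ for all $r\le d$. Some term $z$ of the net $a\tx$ then satisfies $\|z\|<K+\eta$ and $\|T_rz\|>1$ for all $r\le d$. Hence $\|Tz\|>1-\eta(K+\eta)$ for all $T\in W$. It remains to normalize $z$ and let $\eta\to0$.
\end{proof}

\subsection{Constant Coefficient Sums}
The following is the main step. We use Kakutani's theorem \cite{Ka}: a multivalued self-map of a nonempty compact convex subset of $\R^d$, with closed graph and nonempty convex values, has a fixed point.

\begin{prop}\label{fixed}
Let $(\tx,\Gamma)$ be a test. Assume that the entries of $\tx$ belong to $\fX$ and that the entries of all members of $\Gamma$ belong to $\fY$. Then the test is $K$-solvable for every $K>\liminf_nU_\fX(n)/L_\fY(n)$.
\end{prop}
\begin{proof}
By \eqref{slow}, there is $n$ with $U_\fX(n+2l)\le KL_\fY(n)$. Put $N=n+l$ and let $\Delta=\{\theta\in\R^l:\theta_i\ge0,\ \sum_i\theta_i=1\}$. For $\theta\in\Delta$, define an $l\times N$ matrix by
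\[
a_{ij}(\theta)=\min\big\{1,\max\{0,N\theta_i-j+1\}\big\}.
\]
Its $i$-th row consists of $\lfloor N\theta_i\rfloor$ ones, then the fractional part of $N\theta_i$, then zeros. The matrix depends continuously on $\theta$ and its entries lie in $[0,1]$. At least $n$ of them equal $1$, and at most $n+2l$ are nonzero. In particular,
\begin{equation}\label{upper}
\|a(\theta)\tx\|\le U_\fX(n+2l)\le KL_\fY(n)\quad\text{for all }\theta\in\Delta.
\end{equation}

For $\ty\in\Gamma$, let $A(\ty)$ be the set of maximizers on $\Delta$ of the linear function $\theta\mapsto\sum_i\theta_i\|\by^i\|$. For $\theta\in\Delta$, let $B(\theta)$ be the set of minimizers on $\Gamma$ of the convex function $\ty\mapsto\|a(\theta)\ty\|$. Both functions are jointly continuous on the finite dimensional compact convex set $\Delta\times\Gamma$. Therefore $(\theta,\ty)\mapsto A(\ty)\times B(\theta)$ has closed graph and nonempty convex values. Let $(\theta,\ty)$ be a fixed point and put $c=\max_i\|\by^i\|>1$.

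Since $\theta\in A(\ty)$, we have $\|\by^i\|=c$ whenever $\theta_i>0$, that is, for every nonzero row of $a(\theta)$. Keep $n$ of the entries equal to $1$ and delete the others. Lemma \ref{basic}(i) gives $\|a(\theta)\ty\|\ge cL_\fY(n)$. Since $\ty\in B(\theta)$, it follows that
\[
\|a(\theta)\ty'\|\ge\|a(\theta)\ty\|>L_\fY(n)\quad\text{for all }\ty'\in\Gamma.
\]
Together with \eqref{upper}, this shows that $a(\theta)/L_\fY(n)$ is the required matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{fixed} to the classes of all null nets. With Proposition \ref{reduce}, we obtain
\[
\ua(X',Y')\le\kappa(X',Y')\le\kappa(X,Y)\le\liminf_nU_X(n)/L_Y(n).\qedhere
\]
\end{proof}

For instance, all subspaces of $\ell_p$, $1\le p<\infty$, and of $c_0$ have UALS constant $1$. The lower bound comes from $W=\{I\}$.

\subsection{Uniformly Unique Joint Spreading Models}
We recall the setting of \cite{AGLM}. A family $\mathscr{F}$ of normalized basic sequences in a space $Z$ is \emph{difference-including} if it is closed under subsequences and has the following property. Every bounded sequence in $Z$ with no convergent subsequence has a subsequence such that, for each further subsequence $(z_k)_k$, the normalized differences $(z_{2k-1}-z_{2k})/\|z_{2k-1}-z_{2k}\|$ form a member of $\mathscr{F}$. The space admits a \emph{$K$-uniformly unique joint spreading model} with respect to $\mathscr{F}$ if, for every $l$, any two $l$-joint spreading models generated by members of $\mathscr{F}$ are $K$-equivalent. We take this to mean that each of the two norms is at most $K$ times the other.

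The next theorem gives the upper bounds in Theorem \ref{B}. Their optimality is proved in Proposition \ref{optimal}.

\begin{thm}\label{unique}
Let $X$ be a Banach space and $K\ge1$.
\begin{enumerate}
\item[(i)] Let $\mathscr{A}\subset X^*$ be countable, possibly empty, and $\varepsilon>0$. Suppose that $X$ admits a $K$-uniformly unique joint spreading model with respect to the normalized $(1+\varepsilon)$-basic sequences on which all members of $\mathscr{A}$ tend to zero, or with respect to the normalized block sequences of a basis. Then $\kappa(X)\le K$.
\item[(ii)] Suppose that every separable subspace $Z$ of $X$ admits a $K$-uniformly unique joint spreading model with respect to a difference-including family $\mathscr{F}_Z$. Then $\kappa(X)\le2K$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{extract}, the joint spreading model of any $n$ normalized null nets is generated by sequences from the given family. In the case of a basis, take for $\mathscr{A}$ the coordinate functionals and perturb subsequences. Evaluating two such models at a column of ones, we get $U_X(n)\le KL_X(n)$ for every $n$. Now use Proposition \ref{fixed}.

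(ii) For a null net $\bx$, put $D\bx=\bx\oplus(-\bx)$. The map $D$ is linear on the nets over a fixed ultrafilter, and $\|\bx\|\le\|D\bx\|\le2\|\bx\|$. Let $\mathfrak{D}$ be the class of all nets $D\bx$. We claim that $U_\mathfrak{D}(n)\le KL_\mathfrak{D}(n)$ for every $n$.

Let $D\bx^1,\ldots,D\bx^{2n}$ be normalized. Apply Lemma \ref{extract} to the nets $\bx^i/\|\bx^i\|$, and let $Z$ be the closed span of the resulting sequences. After passing to a common subsequence, the normalized differences of each of the $2n$ sequences belong to $\mathscr{F}_Z$. By \eqref{limit}, on a further subsequence, the first $n$ and the last $n$ sequences of differences generate the joint spreading models of $(D\bx^i)_{i\le n}$ and of $(D\bx^i)_{i>n}$. These are $K$-equivalent, and evaluation at a column of ones proves the claim.

Let $(\tx,\Gamma)$ be a test. Given a matrix $a$, list its entries column by column. Replace each $a_{ij}$ by two consecutive columns, which carry $a_{ij}$ and $-a_{ij}$ in row $i$ and zeros elsewhere. The resulting matrix $a'$ satisfies $\|a'\ty\|=\|a(D\ty)\|$ for every $l$-tuple $\ty$. It follows that $(\frac12D\tx,D\Gamma)$ is a test, and its entries lie in $\mathfrak{D}$. By Proposition \ref{fixed}, for every $K'>K$ it is $K'$-solvable, by some matrix $a$. Then $\|a'\tx\|\le2K'$ and $\|a'\ty\|>1$ for all $\ty\in\Gamma$.
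\end{proof}

\subsection{Examples}
We begin with spaces whose constant coefficient sums are already known.

\begin{exmp}
Let $1<p<\infty$ and let $\gamma>0$ be sufficiently small. The Tirilman space $Ti(p,\gamma)$ has a subsymmetric basis and contains no $\ell_r$ and no $c_0$. Any $n$ successive normalized blocks satisfy $\gamma n^{1/p}\le\|\sum_{j=1}^nx_j\|\le Cn^{1/p}$, with $C$ independent of $n$; see \cite[Chapter X]{CS} and \cite{Sa}. By Theorem \ref{A}, all subspaces of $Ti(p,\gamma)$ satisfy the UALS.
\end{exmp}

The other two examples are modular spaces. Let $M_\nu:[0,\infty)\to[0,\infty)$ be countably many convex functions, vanishing only at $0$, which satisfy the \emph{$\Delta_2$-condition} $M_\nu(2t)\le CM_\nu(t)$ for all $\nu$ and $t$. The associated modular space consists of the families $x$ with $\rho(x)=\sum_\nu M_\nu(|x_\nu|)<\infty$, normed by $\|x\|=\inf\{t>0:\rho(x/t)\le1\}$. It is an Orlicz space if all $M_\nu$ are equal. The unit vectors form an unconditional basis and $\rho$ is uniformly continuous on bounded sets. For a null net, put $\rho(\bx)=\lim_\alpha\rho(x_\alpha)$. Then $\|\bx\|=1$ if and only if $\rho(\bx)=1$, and a gliding hump gives
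\begin{equation}\label{additive}
\rho(\bx_1\oplus\cdots\oplus\bx_n)=\rho(\bx_1)+\cdots+\rho(\bx_n).
\end{equation}

For a $1$-Lipschitz function $g:\R\to\R$, put $M_g(t)=\int_0^ts^2e^{g(\ln s)}\,ds$. This function is convex and lies between $\frac14t^3e^{g(\ln t)}$ and $\frac12t^3e^{g(\ln t)}$. A change of variable shows that
\begin{equation}\label{scale}
e^{-\delta}\le\frac{M_g(\lambda t)}{\lambda^3M_g(t)}\le e^{\delta},\qquad\text{where }\delta=\sup_v|g(v+\ln\lambda)-g(v)|.
\end{equation}
In particular, the ratio $M_g(\lambda t)/M_g(t)$ lies between $\lambda^2$ and $\lambda^4$. So in a modular space built from such functions, $\|\bx\|$ lies between $\rho(\bx)^{1/2}$ and $\rho(\bx)^{1/4}$. We shall use
\[
d_k(v)=\dist(2^{-k}v,\mathbb{Z}),\qquad s_m=e^{-2^m},\qquad n_m=\lceil s_m^{-3}\rceil\qquad(k,m\in\N).
\]
Note that $|d_k(v+2^m)-d_k(v)|$ is zero for $k\le m$ and at most $2^{m-k}$ for $k>m$.

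\begin{exmp}\label{orlicz}
Let $g=\sum_kd_k$ and let $X$ be the Orlicz space of $M_g$. This is a variant of the functions considered in \cite{JMST} and \cite{HR}. For $\lambda=s_m$, \eqref{scale} holds with $\delta\le1$. By \eqref{additive}, if $\bx$ is a sum of $n_m$ normalized null nets, then $\rho(s_m\bx)$ lies between $e^{-1}n_ms_m^3$ and $e\,n_ms_m^3$. Since $n_ms_m^3\to1$, we get $\liminf_nU_X(n)/L_X(n)\le e$. Thus all subspaces of $X$ have UALS constant at most $e$.

On the other hand, $g$ is even, $0\le g(2^m)\le1$ and $g(2^m/3)\ge m/3$. Hence $M_g$ is not equivalent at zero to a power. The space $X$ contains some $\ell_p$ by \cite[Theorem 4.a.9]{LT}. Differences of the basis of that subspace and differences of the symmetric basis of $X$ generate inequivalent spreading models. So the hypothesis of \cite[Theorem 5.11]{AGLM} fails, whatever family is used.
\end{exmp}

\begin{exmp}\label{modular}
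Let $g_k=(\ln k)d_k$, and let $X$ be the modular space on $\N\times\N$ given by
\[
\rho=\sum_k\rho_k,\qquad\rho_k(x)=\sum_jM_{g_k}(|x_{kj}|).
\]
We show that $\kappa(X)=1$, although $U_X(n)/L_X(n)\to\infty$.

Since $g_1=0$, the first row spans $\ell_3$, and so $L_X(n)\le n^{1/3}$. For large $n$, put $v=\frac13\ln n$ and choose $k$ with $2^{k-2}<v\le2^{k-1}$. Then $g_k(-v)\ge\frac14\ln k$, whence $\rho(n^{-1/3}\sum_{j\le n}e_{kj})\ge\frac14k^{1/4}$. The sequence $(e_{kj})_j$ is weakly null and lies in the unit ball. As $k\to\infty$ with $n$, we get $U_X(n)/n^{1/3}\to\infty$.

Now fix a test and let $V$ be the finite dimensional space spanned by all its entries, placed on one ultrafilter. Put $\rho_k(\bx)=\lim_\alpha\rho_k(x_\alpha)$. Expand the members of $V$ in a basis, modulo nets of norm zero, and use convexity and the $\Delta_2$-condition. This gives a summable sequence $(\nu_k)$ such that $\rho_k(\bx)\le\nu_k$ for every normalized $\bx\in V$. For $k>m$, convexity gives $k^{2^{m-k}}-1\le k2^{m-k}$. Hence \eqref{scale} implies
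\[
|s_m^{-3}\rho(s_mx)-\rho(x)|\le\sum_{k>m}k2^{m-k}\rho_k(x)\qquad(x\in X).
\]
The weights tend to zero as $k\to\infty$, so we may pass to the limit along a net. For normalized $\bx\in V$ we obtain
\[
|s_m^{-3}\rho(s_m\bx)-1|\le\sigma_m:=\sum_{k>m}k2^{m-k}\nu_k .
\]
Since $k/m\le1+(k-m)$ for $m<k$, we have
\[
\sum_m\frac{\sigma_m}{m}\le\sum_k\nu_k\sum_{j\ge1}(1+j)2^{-j}<\infty .
\]
Therefore $\sigma_m\to0$ along a subsequence, and along it \eqref{additive} yields $U_V(n_m)/L_V(n_m)\to1$. By Proposition \ref{fixed}, the test is $K$-solvable for every $K>1$. Thus $1\le\ua(X)\le\kappa(X)\le1$.
\end{exmp}

\section{Converse Results and Duality}

The UALS for a single space does not imply that $\kappa$ is finite. Indeed, by \cite[Corollary 5.24]{AGLM}, every space with separable dual embeds in a space with the UALS, including spaces that fail it. A converse must therefore involve other spaces derived from $X$. We prove one of this kind, and then characterize the UALS in terms of the space of operators.

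\subsection{Passing to Models}

\begin{dfn}\label{def model}
Let $(V_k)_k$ be nonzero finite dimensional spaces of null nets in $X$, taken modulo nets of norm zero. The completion of their algebraic direct sum under the norm $\|(\bv_k)_k\|=\|\bv_1\oplus\bv_2\oplus\cdots\|$ is called a \emph{model} of $X$.
\end{dfn}

By Lemma \ref{basic}(i), the spaces $V_k$ form an FDD of the model, and all projections onto sets of its coordinates are contractive.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Choose positive numbers $K_r<\kappa(X)$ which tend to $\kappa(X)$, and for each $r$ a test which is not $K_r$-solvable. Partition $\N$ into infinite sets $A_r,B_r$, $r\in\N$. We describe the spaces $V_k$ for $k\in A_r\cup B_r$, and omit the index $r$.

Let $(\tx,\Gamma)$ be the test. If $\|\bx^i\|=0$, then (b) gives $\|\by^i\|=0$ for all $\ty\in\Gamma$, so we may delete such entries. Enumerate $A$ and $B$ increasingly as $\alpha(i,j)$ and $\beta(i,j)$, where the pairs $(i,j)\in\{1,\ldots,l\}\times\N$ are ordered first by $j$ and then by $i$. Let $V_{\alpha(i,j)}$ be spanned by a copy $w_{ij}$ of $\bx^i$. For $k\in B$, let $V_k$ be the span of all entries of the members of $\Gamma$. Doing this for every $r$ defines a model $E$.

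For $\ty\in\Gamma$, let $T_{\ty}$ vanish on $V_k$ for $k\notin A$, and send $w_{ij}$ to the copy of $\by^i$ in $V_{\beta(i,j)}$. If $z\in E$ is finitely supported and its projection onto $A$ is $\sum a_{ij}w_{ij}$, then
\[
\|a\tx\|\le\|z\|\qquad\text{and}\qquad\|T_{\ty}z\|=\|a\ty\|.
\]
By (b), each $T_{\ty}$ is bounded, so $W=\{T_{\ty}:\ty\in\Gamma\}$ is a polytope in $\LL(E)$. The test is not $K$-solvable, so $\min_{T\in W}\|Tz\|\le1$ for every finitely supported $z$ with $\|z\|\le K$. By continuity, $\sup_{z\in B_E}\min_{T\in W}\|Tz\|\le1/K$.

Along the square of a non-principal ultrafilter on $\N$, the family $(w_{ij}-w_{ij'})_{j,j'}$ is a null net of norm at most $2$. Its image under $T_{\ty}$ has norm at least $\|\by^i\|$. By (a) and Lemma \ref{basic}(ii), $\mn{T_{\ty}}>1/2$ for all $\ty\in\Gamma$. Hence $\ua(E)\ge K_r/2$ for every $r$.
\end{proof}

\begin{cor}\label{class}
Let $\mathcal{C}$ be a class of Banach spaces which contains all models of its members. Then all members of $\mathcal{C}$ satisfy the UALS if and only if $\kappa(X)<\infty$ for all $X\in\mathcal{C}$.
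\end{cor}

So any hypothesis which passes to models and implies the UALS must imply $\kappa<\infty$. The hypothesis of Theorem \ref{A} passes to models. Indeed, a finitely supported vector of a model $E$ is a null net in $X$, and adding successive vectors corresponds to the operation $\oplus$. Hence $L_X\le L_E\le U_E\le U_X$.

\begin{proof}[Proof of Theorem \ref{C}(iii)]
By (i) and (ii), it suffices to show that every model of the modular space $X$ embeds in $X$. Let $(V_k)_k$ define a model. Represent a basis of $V_k$ by null nets, evaluate these at a suitable common index, and truncate. Since $\rho$ is uniformly continuous on bounded sets, we obtain inductively linear maps $J_k:V_k\to X$, whose ranges have successive finite supports, such that
\[
|\rho(J_k\bv)-\rho(\bv)|<2^{-k-1}\quad\text{for }\bv\in V_k,\ \|\bv\|\le1.
\]
If a finite sum $\bigoplus_k\bv_k$ has norm $1$, then $\sum_k\rho(\bv_k)=1$ by \eqref{additive}. So $\rho(\sum_kJ_k\bv_k)$ lies in $[\frac12,\frac32]$, and by convexity so does $\|\sum_kJ_k\bv_k\|$.
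\end{proof}

\subsection{Rank One Functionals and Duality}

\begin{proof}[Proof of Theorem \ref{D}]
Assume the approximation property of functionals, and let $W$ be compact and convex with $\mu=\min_W\mn{T}>0$. Separating $W$ from the open convex set $\{T:\mn{T}<\mu\}$, we find $\phi$ with $|\phi|\le\mn{\cdot}$ and $\phi\ge\mu$ on $W$. A bounded $w^*$-convergent net converges uniformly on $W$. So for every $\eta>0$ there are $x,f$ with $\|x\|\le C$, $\|f\|\le1$ and $f(Tx)>\mu-\eta$ for all $T\in W$. Hence $\ua(X,Y)\le C$.

Conversely, assume that $\ua(X,Y)\le C$ and let $0\ne\phi$ satisfy $|\phi|\le\mn{\cdot}$. Fix $T_0$ with $\phi(T_0)=1$, a finite dimensional subspace $G$ of $\ker\phi$, and numbers $R>0$, $C'>C$. Every $T$ in $W=T_0+RB_G$ has $\mn{T}\ge1$. So there is $x$ with $\|x\|\le C'$ and $\|Tx\|\ge1$ for all $T\in W$. Separating the convex set $Wx$ from the open unit ball, we find $f\in B_{Y^*}$ such that $\psi=x\otimes f$ is at least $1$ on $W$. Then $\psi(T_0)\ge1$ and $|\psi|\le\psi(T_0)/R$ on $B_G$. The functional $(x/\psi(T_0))\otimes f$ agrees with $\phi$ at $T_0$ and is within $1/R$ of $\phi$ on $B_G$. As $G$, $R$ and $C'$ are arbitrary, $\phi$ belongs to the required closure.

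For the last assertion we use the classical inequality $\mn{T}\le2\mn{T^*}$, whose proof we recall. Choose a null net $\bx$ of unit vectors with $\|T\bx\|=\mn{T}$, and functionals $f_\alpha\in B_{Y^*}$ norming $Tx_\alpha$. Then $(f_\beta-f_\alpha)_{\alpha,\beta}$ is a null net in $Y^*$ of norm at most $2$, and
\[
\lim_\alpha\lim_\beta\|T^*(f_\beta-f_\alpha)\|\ge\lim_\alpha\lim_\beta(f_\beta-f_\alpha)(Tx_\beta)=\mn{T}.
\]
Next we argue as in \cite[Proposition 5.20]{AGLM}. Let $W$ be compact and convex, $f\in B_{Y^*}$ and $\min_W\|T^*f\|>c>0$. Separating $\{T^*f:T\in W\}$ from $cB_{X^*}$ in the $w^*$-topology, we get a unit vector $x$ with $f(Tx)>c$ for all $T\in W$. Hence, for $C>\ua(Y^*,X^*)$,
\[
\min_W\mn{T}\le2\min_W\mn{T^*}\le2C\sup_{f\in B_{Y^*}}\min_W\|T^*f\|\le2C\sup_{x\in B_X}\min_W\|Tx\|.\qedhere
\]
\end{proof}

The following extends Theorems 5.22 and 5.23 of \cite{AGLM}, both of which assume an FDD.

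\begin{cor}
A reflexive space satisfies the UALS if and only if its dual does. For an arbitrary space, $\ua(X)\le2\kappa(X^*)\le2\liminf_nU_{X^*}(n)/L_{X^*}(n)$.
\end{cor}

\section{Sharpness and Spaces Failing the UALS Property}

All the lower bounds in this section come from one lemma. Its proof follows the counting argument of \cite[Proposition 5.29]{AGLM}.

\begin{lem}\label{lower}
Let $X$ have a normalized $1$-unconditional basis $(e_n)_n$. Let $T\in\LL(X)$ and $c,\varepsilon,r>0$, and assume the following.
\begin{enumerate}
\item[(i)] There are a weakly null sequence $(x_k)_k$ in $B_X$ and $n_1<n_2<\cdots$ such that $|e^*_{n_k}(Tx_k)|\ge c$ for all $k$.
\item[(ii)] For every $x\in B_X$ there is $F\subset\N$ with $|F|\le r$ and $\|P_{\N\setminus F}Tx\|\le\varepsilon$.
\end{enumerate}
Then $\ua(X)\ge c/\varepsilon$.
\end{lem}
\begin{proof}
Let $l>r$ and partition $\N$ into sets $N_1,\ldots,N_l$, each containing infinitely many $n_k$. Put
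\[
W=\Big\{\sum_{i=1}^lt_iP_{N_i}T:\ 0\le t_i\le1,\ \sum_{i=1}^lt_i\ge l-r\Big\}.
\]
By (i) and Lemma \ref{basic}(ii), every $B\in W$ has $\mn{B}\ge c\max_it_i\ge c(1-r/l)$. Given $x\in B_X$, take $F$ from (ii), and put $t_i=0$ if $N_i$ meets $F$ and $t_i=1$ otherwise. This defines $B\in W$ with $\|Bx\|\le\varepsilon$. Now let $l\to\infty$.
\end{proof}

\subsection{Optimal Constants}
For $1<p<\infty$ and $R\ge1$, let $X_{p,R}$ be $\ell_p$ with the equivalent norm $\|x\|=\max\{\|x\|_\infty,R^{-1}\|x\|_p\}$. The next proposition completes the proof of Theorem \ref{B}, as one sees by letting $p\to1$ in (ii).

\begin{prop}\label{optimal}
We have $\ua(X_{p,R})=R$. Moreover, for $K\ge1$ the following hold.
\begin{enumerate}
\item[(i)] The space $X_{p,K}$ admits a $K$-uniformly unique joint spreading model with respect to all normalized basic sequences.
\item[(ii)] For $R=2^{1/p}K$, the space $X_{p,R}$ admits a $K$-uniformly unique joint spreading model with respect to a difference-including family.
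\end{enumerate}
\end{prop}
\begin{proof}
If $x_1,\ldots,x_n$ are normalized and disjointly supported, then $1\le\|x_j\|_p\le R$ and
\begin{equation}\label{blocks}
R^{-1}\min_j\|x_j\|_p\,\|a\|_p\le\Big\|\sum_ja_jx_j\Big\|\le\|a\|_p.
\end{equation}
Normalized basic sequences in a reflexive space are weakly null, so this proves (i). It also gives $\ua(X_{p,R})\le R$, by Theorem \ref{A}.

Fix an integer $N\ge R^p$ and successive intervals $I_k$ of length $N$. Put
\[
x_k=RN^{-1/p}\sum_{j\in I_k}e_j,\qquad Tx=R^{-1}N^{1/p-1}\sum_k\Big(\sum_{j\in I_k}e_j^*(x)\Big)e_k.
\]
Then $\|x_k\|=1$ and $Tx_k=e_k$, while H\"older's inequality gives $\|Tx\|_p\le R^{-1}\|x\|_p\le\|x\|$. If $\|x\|\le1$, at most $R^p$ coordinates of $Tx$ exceed $1/R$ in modulus, and deleting them leaves a vector of norm at most $1/R$. Lemma \ref{lower} gives $\ua(X_{p,R})\ge R$.

For (ii), let $\mathscr{F}$ consist of the normalized basic sequences with $\liminf_k\|x_k\|_p\ge2^{1/p}$. By \eqref{blocks}, all joint spreading models generated by members of $\mathscr{F}$ lie between $K^{-1}\|a\|_p$ and $\|a\|_p$. A bounded sequence with no convergent subsequence has a subsequence $(x+w_k)_k$, where $(w_k)_k$ is a small summable perturbation of a block sequence and $\|w_k\|_p\to\alpha>0$. The differences $z_k$ of consecutive pairs of any further subsequence form a basic sequence, with $\|z_k\|_p\to2^{1/p}\alpha$ and $\limsup_k\|z_k\|\le\alpha$. So their normalizations belong to $\mathscr{F}$, and $\mathscr{F}$ is difference-including. The same holds, in any subspace, for the members of $\mathscr{F}$ contained in it.
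\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(i)]
Choose $n_1<n_2<\cdots$ such that $h(n)\ge2^{(k+2)/2}$ for $n\ge n_k$. Choose $q_1>q_2>\cdots>2$ with $n_k^{2/q_k-1}\ge1/2$, and put $\theta(n)=\sum_k2^{-k}n^{2/q_k-1}$. If $n_{k-1}\le n\le n_k$, then $\theta(n)\ge2^{-k-1}\ge h(n)^{-2}$.

Let $Y$ be the completion of $c_{00}$ under $\|y\|_Y^2=\sum_k2^{-k}\|y\|_{q_k}^2$, and let $X=\ell_2\oplus_2Y$. This space is reflexive, since $Y$ embeds in $(\sum_k\oplus\ell_{q_k})_2$, and it has a normalized $1$-unconditional basis. For disjointly supported $y_1,\ldots,y_n$ we have
\[
\sum_j\|y_j\|_Y^2\ge\Big\|\sum_jy_j\Big\|_Y^2\ge\sum_j\sum_k2^{-k}n^{2/q_k-1}\|y_j\|_{q_k}^2\ge\theta(n)\sum_j\|y_j\|_Y^2.
\]
The last step is Chebyshev's sum inequality, since $n^{2/q_k-1}$ and $\|y_j\|_{q_k}$ are both nondecreasing in $k$. As $\theta\le1$, the outer estimates also hold in $X$. Hence $U_X(n)/L_X(n)\le\theta(n)^{-1/2}\le h(n)$ for $n\ge n_1$.

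Define $T(v,y)=(0,v)$. It satisfies (i) of Lemma \ref{lower} with $c=1$. If $\|v\|_2\le1$, then at most $\delta^{-2}$ coordinates of $v$ exceed $\delta$ in modulus. Deleting them leaves a vector $v'$ with $\|v'\|_Y^2\le\sum_k2^{-k}\delta^{2-4/q_k}$, and this tends to zero with $\delta$. So (ii) of the lemma holds for every $\varepsilon>0$, with a suitable $r$, and $\ua(X)=\infty$.
\end{proof}

\subsection{A Space with No UALS Subspace}
Let $f(n)=\log_2(n+1)$. Schlumprecht's space $S$ \cite{S} is the completion of $c_{00}$ under the norm which satisfies
\[
\|x\|=\max\Big\{\|x\|_\infty,\sup_{\ell\ge2}|x|_\ell\Big\},\qquad
|x|_\ell=\frac1{f(\ell)}\sup_{E_1<\cdots<E_\ell}\sum_{j=1}^\ell\|P_{E_j}x\|.
\]
It is reflexive and its unit vector basis is $1$-unconditional. Note that $U_S(n)/L_S(n)\le f(n)$. We use two known results.
\begin{enumerate}
\item[(S1)] Every subspace of $S$ contains a subspace which is isomorphic to $S$ and complemented in $S$. This is due to Schlumprecht; see \cite{AS2}.
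\item[(S2)] There is a seminormalized block sequence $(g_n)_n$ in $S^*$ such that $Tx=\sum_ng_n(x)e_n$ defines a bounded operator on $S$ and $\sup_{x\in B_S}|Tx|_\ell\to0$ as $\ell\to\infty$. This is the estimate by which Theorem 1.2 of \cite{AS1} is proved; see condition (2.1) and its verification in Section 2 of that paper.
\end{enumerate}
We first show that this operator is small wherever its values have small coordinates.

\begin{lem}\label{flat}
Let $T$ be as in (S2). For every $\eta>0$ there is $M>0$ such that $\|Tx\|\le2\eta\|x\|+M\|Tx\|_\infty$ for all $x\in S$.
\end{lem}
\begin{proof}
Choose $\ell_0\ge2$ such that $|Tx|_\ell\le\eta\|x\|$ for all $\ell>\ell_0$ and all $x$. We claim that for every $d\ge0$ and $x\in c_{00}$ there are at most $\ell_0^d$ successive subsets $F_j$ of $\supp x$ with
\begin{equation}\label{depth}
\|Tx\|\le\eta\|x\|+\ell_0^d\|Tx\|_\infty+f(2)^{-d}\|T\|\sum_j\|P_{F_j}x\|.
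\end{equation}
For $d=0$, take $F_1=\supp x$. Let $d\ge1$ and assume the claim for $d-1$. If $\|Tx\|\le\max\{\eta\|x\|,\|Tx\|_\infty\}$, no sets are needed. Otherwise there are $2\le\ell\le\ell_0$ and $E_1<\cdots<E_\ell$ with
\[
\|Tx\|=\frac1{f(\ell)}\sum_{i=1}^\ell\|P_{E_i}Tx\|=\frac1{f(\ell)}\sum_{i=1}^\ell\|TP_{G_i}x\|,
\]
where the sets $G_i=\bigcup_{n\in E_i}\supp g_n$ are successive. Apply the inductive hypothesis to each $P_{G_i}x$ and add. Since $\sum_i\|P_{G_i}x\|\le f(\ell)\|x\|$, $\|TP_{G_i}x\|_\infty\le\|Tx\|_\infty$ and $f(\ell)\ge f(2)>1$, we obtain \eqref{depth}.

For $d\ge1$, the definition of the norm gives $\sum_j\|P_{F_j}x\|\le f(\ell_0^d)\|x\|\le df(\ell_0)\|x\|$. Choose $d$ with $df(\ell_0)f(2)^{-d}\|T\|\le\eta$ and put $M=\ell_0^d$. The inequality extends from $c_{00}$ to $S$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(ii)]
We apply Lemma \ref{lower} to the operator $T$ of (S2). Let $c=\inf_n\|g_n\|>0$ and choose unit vectors $x_n$, supported in $\supp g_n$, with $g_n(x_n)\ge c$. They form a weakly null sequence, so (i) of the lemma holds.

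Fix $\eta>0$, take $M$ from Lemma \ref{flat} and put $\delta=\eta/M$. For $x\in B_S$, let $F=\{n:|g_n(x)|>\delta\}$. If $F\neq\emptyset$, then $\delta|F|/f(|F|)\le\|Tx\|\le\|T\|$, so $|F|$ is bounded independently of $x$. Moreover $P_{\N\setminus F}Tx=Tx'$, where $x'$ is the restriction of $x$ to $\bigcup_{n\notin F}\supp g_n$. As $\|x'\|\le1$ and $\|Tx'\|_\infty\le\delta$, Lemma \ref{flat} gives $\|Tx'\|\le3\eta$. Hence $\ua(S)\ge c/(3\eta)$ for every $\eta>0$, and $S$ fails the UALS.

The UALS is an isomorphic property. It also passes to complemented subspaces: if $P$ is a projection of $Y$ onto $Z$, then replacing $W\subset\LL(Z)$ by $\{BP:B\in W\}$ shows that $\ua(Z)\le\|P\|\ua(Y)$. By (S1), every subspace $Y$ of $S$ contains a copy of $S$ which is complemented in $S$, and hence in $Y$. So $Y$ fails the UALS.
\end{proof}

\subsection{Final Remarks}
Example \ref{modular} shows that the numerical hypothesis of Theorem \ref{A} is not necessary, even when all subspaces satisfy the UALS with constant $1$. For the condition $\kappa(X)<\infty$, we have proved necessity in classes closed under models, and for the subspaces of a modular space. The second argument applies to any space which contains all its models. We have not been able to decide the general case.

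\begin{pr}
Suppose that every subspace of a Banach space $X$ satisfies the UALS. Does it follow that $\kappa(X)<\infty$?
\end{pr}

\begin{thebibliography}{AGLM}

\bibitem[AS1]{AS1} G. Androulakis and Th. Schlumprecht, \emph{Strictly singular, non-compact operators exist on the space of Gowers and Maurey}, J. London Math. Soc. (2) \textbf{64} (2001), 655--674; arXiv:math/0102008.

\bibitem[AS2]{AS2} G. Androulakis and Th. Schlumprecht, \emph{The Banach space $S$ is complementably minimal and subsequentially prime}, Studia Math. \textbf{156} (2003), 227--242.

\bibitem[AGLM]{AGLM} S. A. Argyros, A. Georgiou, A.-R. Lagos and P. Motakis, \emph{Joint spreading models and uniform approximation of bounded operators}, Studia Math. \textbf{253} (2020), 57--107. Numbering refers to arXiv:1712.07638.

\bibitem[AGM]{AGM} S. A. Argyros, A. Georgiou and P. Motakis, \emph{Non-asymptotic $\ell_1$ spaces with unique $\ell_1$ asymptotic model}, arXiv:1910.02335.

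\bibitem[AM]{AM} S. A. Argyros and P. Motakis, \emph{On the complete separation of asymptotic structures in Banach spaces}, Adv. Math. \textbf{362} (2020); arXiv:1902.10092.

\bibitem[CS]{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's Space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem[Gl]{Gl} J. Glimm, \emph{A Stone--Weierstrass theorem for $C^*$-algebras}, Ann. of Math. (2) \textbf{72} (1960), 216--244.

\bibitem[GM]{GM} W. T. Gowers and B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. \textbf{307} (1997), 543--568.

\bibitem[HO]{HO} L. Halbeisen and E. Odell, \emph{On asymptotic models in Banach spaces}, Israel J. Math. \textbf{139} (2004), 253--291.

\bibitem[HR]{HR} F. L. Hern\'andez and B. Rodr\'iguez-Salinas, \emph{On minimality and $\ell^p$-complemented subspaces of Orlicz function spaces}, Rev. Mat. Univ. Complut. Madrid \textbf{2} (1989), supplementary issue.

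\bibitem[JMST]{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no. 217.

\bibitem[Ka]{Ka} S. Kakutani, \emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J. \textbf{8} (1941), 457--459.

\bibitem[KM]{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem[LS]{LS} A. Lebow and M. Schechter, \emph{Semigroups of operators and measures of noncompactness}, J. Funct. Anal. \textbf{7} (1971), 1--26.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem[MT]{MT} V. M\"uller and Y. Tomilov, \emph{Numerical and essential numerical ranges on $\ell_p$}, arXiv:2606.22693.

\bibitem[Sa]{Sa} B. Sar\i, \emph{Envelope functions and asymptotic structures in Banach spaces}, Studia Math. \textbf{164} (2004), 283--306.

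\bibitem[S]{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.

\end{thebibliography}

\end{document}
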